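\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\val}{val}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Hyperplane orbifolds and full numbers]
{Hyperplane orbifolds and exponential sums over full numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Browning and Yamagishi
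for Campana points on $\PP^{n-1}$ with a boundary of $n+1$ hyperplanes,
under a slightly weaker hypothesis. The circle method is applied directly
to sums over $m$-full integers, and the main term is found by comparing two
heights. No estimate for complete exponential sums or for oscillatory
integrals is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is a counting problem for rational points on
orbifolds in the sense of Campana \cite{campana}. It is an instance of the
Manin-type problem formulated by Pieropan, Smeets, Tanimoto and
V\'arilly-Alvarado \cite{PSTVA}. Fix integers $m_0,\dots,m_n\geq 2$ and
non-zero integers $c_0,\dots,c_{n-1}$, and equip $\PP^{n-1}$ with the divisor
$$
\Delta=\sum_{i=0}^n\left(1-\frac{1}{m_i}\right)D_i,
$$
where $D_i=\{x_i=0\}$ for $i<n$ and $D_n=\{c_0x_0+\dots+c_{n-1}x_{n-1}=0\}$.
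Call a non-zero integer \emph{$m$-full} if each of its prime factors occurs
with exponent at least $m$. With $c_n=-1$, the Campana points of height at
most $B$ are counted by
$$
N(\PP^{n-1},\Delta;B)=\frac12\,\#\left\{\bx\in\ZZ_{\neq0}^{n+1}:
\begin{array}{l}
\gcd(x_0,\dots,x_{n-1})=1\\
|x_i|\leq B\text{ and $x_i$ is $m_i$-full for all $i$}\\
c_0x_0+\dots+c_nx_n=0
\end{array}\right\}.
$$
Put
$$
\Gamma=\sum_{i=0}^n\frac1{m_i}-1,\qquad
\theta=\sum_{i=0}^n\frac1{m_i(m_i+1)}.
$$

\begin{thm}\label{t:1}
If $\theta>1$, then for some $\kappa\geq0$ and $\eta>0$ we have
$$
N(\PP^{n-1},\Delta;B)=\kappa B^{\Gamma}+O(B^{\Gamma-\eta})\qquad(B\geq1).
$$
\end{thm}

Throughout, $\ve$ denotes an arbitrary positive number, and implied constants
may depend on the $m_i$, the $c_i$ and $\ve$. Browning and Yamagishi
\cite[Thm.~1.1]{BY} proved this formula under the hypothesis that
\begin{equation}\label{eq:BY}
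\sum_{i\neq j}\frac1{m_i(m_i+1)}\geq1\quad\text{for some $j$}.
\end{equation}
This implies $\theta>1$, so Theorem \ref{t:1} contains their result. The
exponents $(2,2,2,2,2,3,4,4)$ have $\theta=61/60$ and do not satisfy
\eqref{eq:BY}.

We also recover their expression for the leading constant. Let $\mathcal W$
be the set of $\bw\in\NN^{n+1}$ such that, for every $i$, each prime factor of
$w_i$ has exponent in $\{m_i+1,\dots,2m_i-1\}$. For
$\bc\in\ZZ_{\neq0}^{n+1}$, and with $e(z)=e^{2\pi iz}$, define
\begin{align*}
\mathfrak J_{\bc}&=\int_{-\infty}^{\infty}\prod_{i=0}^n
\left(\int_0^1e(c_itz^{m_i})\rd z\right)\rd t,\\
\delta_p(\bc,\bw)&=\lim_{T\to\infty}\frac1{p^{nT}}\,
\#\left\{\bu\bmod p^T:
\begin{array}{l}
\sum_{i}c_iw_iu_i^{m_i}\equiv0\bmod p^T\\
p\nmid w_iu_i\text{ for some $i$}
\end{array}\right\}.
\end{align*}

\begin{thm}\label{t:2}
The constant in Theorem \ref{t:1} is
$$
\kappa=\frac12\sum_{\beps\in\{\pm1\}^{n+1}}\mathfrak J_{\beps\bc}
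\sum_{\bw\in\mathcal W}\ \prod_{i=0}^nw_i^{-1/m_i}
\prod_p\delta_p(\beps\bc,\bw),
$$
where $\beps\bc=(\epsilon_0c_0,\dots,\epsilon_nc_n)$. The integrals, sums and
products converge absolutely.
\end{thm}

When every $m_i$ is $2$, fewer variables suffice. Van Valckenborgh \cite{VV}
treats $n\geq4$, and Shute \cite{shute} treats sums of four squareful numbers
outside a thin set. For general exponents, the proof in \cite{BY} writes
$x_i=w_iu_i^{m_i}$, counts the $u_i$ uniformly in the coefficients $w_i$, and
sums the resulting error terms. Coprimality is handled by a purpose-built
inclusion--exclusion. Balestrieri, Brandes, Kaesberg, Ortmann, Pieropan and
Winter \cite{BBKOPW} carry this method over to diagonal hypersurfaces of
degree at least $2$, with a hypothesis that is symmetric in the exponents.
They remark that the linear case could be improved likewise with more work.

The argument closest to ours is that of Zhao \cite{zhao}, which also concerns
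degree at least $2$. Three ingredients used below appear in
\cite[\S\S2--3]{zhao}: plain M\"obius inversion for coprimality, the
convergence of the coefficient sums at exponents above $1/(m+1)$, and the use
of H\"older's inequality with interpolation to exploit it. Zhao goes on to
discard the large coefficients and to complete the singular series, the
singular integral and the coefficient sum. This calls for bounds on complete
exponential sums, on oscillatory integrals, and on coefficient sums weighted
by greatest common divisors.

Two changes make all of those later steps unnecessary. First, we keep the sum
over each coefficient inside its own exponential sum, as Shute
\cite[\S3]{shute} does in proving an upper bound. One Euler product then
converts the standard estimates for $m$th powers into estimates for $m$-full
numbers, with no truncation. Second, we do not complete the major arcs. Their
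contribution, divided by $B^\Gamma$, is approximately a function of the
dissection parameter alone. Using the same parameter at two comparable
heights, we find that $B^{-\Gamma}N(\PP^{n-1},\Delta;B)$ satisfies Cauchy's
criterion with a power saving. A related device is due to Birch \cite{birch},
who bounds complete sums and oscillatory integrals by applying a Weyl estimate
at a well-chosen scale.

Apart from textbook facts, we quote only the main conjecture in Vinogradov's
mean value theorem, on which \cite{BY} also rests. An input of this kind is to
be expected. Indeed, on taking equal exponents and coefficients $\pm1$,
Theorem \ref{t:1} itself implies the sharp upper bound for the moment of order
$m(m+1)+2$ of the Weyl sum over $m$th powers.

The circle method occupies \S\ref{s:HL}, and the proof of Theorem \ref{t:1} is
finished in \S\ref{s:limit}. Theorem \ref{t:2} plays no part in that proof,
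and is established in \S\ref{s:constant}.

\section{The circle method for full numbers}\label{s:HL}

Assume that $\theta>1$. Each term of $\theta$ is at most $1/6$, so $n\geq6$.
For any fixed $\bc\in\ZZ_{\neq0}^{n+1}$, let $N_{\bc}(B)$ be the number of
solutions of $c_0x_0+\dots+c_nx_n=0$ in \emph{positive} $m_i$-full integers
$x_i\leq B$ with $\gcd(x_0,\dots,x_n)=1$. M\"obius inversion and orthogonality
give
\begin{equation}\label{eq:start}
N_{\bc}(B)=\sum_{d}\mu(d)\int_0^1\prod_{i=0}^nF_i(\alpha;d)\rd\alpha,
\qquad
F_i(\alpha;d)=\sum_{\substack{1\leq x\leq B,\ d\mid x\\ x\text{ is $m_i$-full}}}
e(c_i\alpha x).
\end{equation}
Here and below, $d$ is a square-free positive integer.

Set $\sigma=3^{-\max_im_i}$, so that
\begin{equation}\label{eq:sigma}
\sigma\leq2^{1-m_i}\quad\text{and}\quad
\frac1{m_i}-\sigma>\frac1{m_i+1}\qquad(0\leq i\leq n).
\end{equation}
Let $B$ and $Q$ be any real numbers with
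\begin{equation}\label{eq:range}
B\geq4,\qquad1\leq Q\leq B^{\sigma/6}.
\end{equation}
The major arcs $\mathfrak M\subset\RR/\ZZ$ consist of the points
\begin{equation}\label{eq:arcs}
\alpha=\frac aq+\frac tB,\qquad
1\leq a\leq q\leq Q,\quad\gcd(a,q)=1,\quad|t|\leq Q.
\end{equation}
These arcs are disjoint because $2Q^3<B$, and their total length is at most
$2Q^3/B$. The minor arcs $\mathfrak m$ form the complement.

Until \S\ref{s:final} we work with a single index $i$, which we drop from the
notation. Let $W(d)$ be the set of $w\in\NN$ such that, for every prime $p$,
$$
\val_p(w)\in
\begin{cases}
\{m,m+1,\dots,2m-1\}&\text{if $p\mid d$},\\
\{0,m+1,\dots,2m-1\}&\text{if $p\nmid d$}.
\end{cases}
$$
In each residue class modulo $m$, these lists contain exactly the least
exponent that $p$ can have in an $m$-full multiple of $d$. Hence
$(w,u)\mapsto wu^m$ is a bijection from $W(d)\times\NN$ to the set of positive
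$m$-full multiples of $d$, and
\begin{equation}\label{eq:split}
F(\alpha;d)=\sum_{w\in W(d)}f_w(\alpha),\qquad
f_w(\alpha)=\sum_{1\leq u\leq X}e(cw\alpha u^m),\qquad X=(B/w)^{1/m}.
\end{equation}
Of course $f_w=0$ when $w>B$. We shall prove three estimates for $F$. Each
comes from summing an estimate for $f_w$ by means of the following lemma.

\begin{lem}\label{l:euler}
For fixed $\tau>1/(m+1)$ we have $\sum_{w\in W(d)}w^{-\tau}\ll_\tau d^{-1/2}$.
\end{lem}

\begin{proof}
The sum is an Euler product, and is at most
$$
\prod_{p\mid d}mp^{-m\tau}\prod_p\left(1+mp^{-(m+1)\tau}\right).
$$
The second product converges. Since $m\tau>2/3$, we have
$mp^{-m\tau}\leq p^{-1/2}$ for $p\geq m^6$, so the first product is
$O(d^{-1/2})$.
\end{proof}

\subsection{The major arcs}

Put
$$
G_w(a/q)=\frac1q\sum_{k=1}^qe\left(\frac{acwk^m}{q}\right),\qquad
S(a/q;d)=\sum_{w\in W(d)}\frac{G_w(a/q)}{w^{1/m}},
$$
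and $I(t)=\int_0^1e(ctz^m)\rd z$. None of these depends on $B$. Trivially
$|G_w|\leq1$ and $|I|\leq1$, and Lemma \ref{l:euler} gives
$S(a/q;d)\ll d^{-1/2}$.

\begin{lem}\label{l:major}
For $\alpha$ as in \eqref{eq:arcs} we have
$$
B^{-1/m}F(\alpha;d)=S(a/q;d)I(t)+O(d^{-1/2}Q^2B^{-\sigma}).
$$
\end{lem}

\begin{proof}
The summand in $f_w(\alpha)$ is $e(acwu^m/q)\,e(ct(u/X)^m)$. By periodicity,
the sum of the first factor over $1\leq u\leq y$ is $yG_w(a/q)+O(q)$ for all
$y\geq0$. The second factor has total variation $2\pi|ct|$ on $[0,X]$. Thus
partial summation gives
$$
f_w(\alpha)-XG_w(a/q)I(t)\ll q(1+|t|)\ll Q^2.
$$
The left side is also trivially $O(X)$. Use the first bound if $X\geq1$ and
the second if $X<1$. Since $0<m\sigma<1$, we obtain
\begin{equation}\label{eq:f1}
f_w(\alpha)-XG_w(a/q)I(t)\ll Q^2X^{1-m\sigma}=Q^2(B/w)^{1/m-\sigma}
\end{equation}
for every $w\in\NN$. Now sum over $w\in W(d)$, using \eqref{eq:sigma} and
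Lemma \ref{l:euler}.
\end{proof}

\subsection{The minor arcs}

We quote two results, valid for $m\geq2$ and $X\geq1$. Weyl's inequality
\cite[Lemma~2.4]{V} states that
\begin{equation}\label{eq:weyl}
\sum_{1\leq u\leq X}e(\beta u^m)\ll
X^{1+\ve}\left(\frac1r+\frac1X+\frac r{X^m}\right)^{2^{1-m}}
\end{equation}
whenever $|\beta-b/r|\leq r^{-2}$ with $b\in\ZZ$ and $r\in\NN$ coprime. The
main conjecture in Vinogradov's mean value theorem, proved by Bourgain,
Demeter and Guth \cite{BDG} and by Wooley \cite{W1,W2}, states that
\begin{equation}\label{eq:vmvt}
\int_{[0,1]^m}\bigg|\sum_{1\leq u\leq X}e(\beta_1u+\dots+\beta_mu^m)
\bigg|^{m(m+1)}\rd\boldsymbol\beta\ll X^{m(m+1)/2+\ve}.
\end{equation}

\begin{lem}\label{l:sup}
For $\alpha\in\mathfrak m$ we have
$F(\alpha;d)\ll d^{-1/2}B^{1/m+\ve}Q^{-\sigma}$.
\end{lem}

\begin{proof}
Let $w\leq B$. Dirichlet's theorem supplies coprime integers $b,r$ with
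$$
1\leq r\leq B/Q,\qquad|cw\alpha-b/r|\leq Q/(rB)\leq r^{-2}.
$$
Then $\alpha$ lies within $Q/B$ of the fraction $b/(cwr)$. As
$\alpha\in\mathfrak m$, this forces $|c|wr>Q$, so $1/r\ll w/Q$. We also have
$r/X^m=rw/B\leq w/Q$, and $1/X\leq w/Q$ because $Q\leq B^{1/m}$. Combining
\eqref{eq:weyl} with the trivial bound $|f_w|\leq X$, and recalling that
$\sigma\leq2^{1-m}$, we get
\begin{equation}\label{eq:f2}
f_w(\alpha)\ll B^\ve X\min\{1,w/Q\}^{2^{1-m}}
\leq B^{1/m+\ve}Q^{-\sigma}w^{-(1/m-\sigma)}.
\end{equation}
Now sum over $w\in W(d)$, using \eqref{eq:sigma} and Lemma \ref{l:euler}.
\end{proof}

Write $\|\cdot\|_\ell$ for the norm on $L^\ell(\RR/\ZZ)$.

\begin{lem}\label{l:mean}
For $\ell=m(m+1)$ we have
$\|F(\,\cdot\,;d)\|_\ell\ll d^{-1/2}B^{1/(m+1)+\ve}$.
\end{lem}

\begin{proof}
Let $w\leq B$. For integers $1\leq u_k,v_k\leq X$, put
$h_j=\sum_{k=1}^{\ell/2}(u_k^j-v_k^j)$. Since $cw\neq0$, orthogonality shows
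that $\|f_w\|_\ell^\ell$ counts the tuples with $h_m=0$. There are
$O(X^{m(m-1)/2})$ possible values of $(h_1,\dots,h_{m-1})$. The number of
tuples with prescribed $h_1,\dots,h_m$ is a Fourier coefficient of the
integrand in \eqref{eq:vmvt}, and so is at most the integral. Hence
$\|f_w\|_\ell^\ell\ll X^{m^2+\ve}$, which gives
\begin{equation}\label{eq:f3}
\|f_w\|_\ell\ll(B/w)^{1/(m+1)+\ve}.
\end{equation}
Now apply Minkowski's inequality to \eqref{eq:split}, and use Lemma
\ref{l:euler} with $\tau=1/(m+1)+\ve$.
\end{proof}

\subsection{The combined estimate}\label{s:final}

We restore the index $i$ and define
$$
\mathfrak S(Q)=\sum_d\mu(d)\sum_{q\leq Q}
\sum_{\substack{1\leq a\leq q\\\gcd(a,q)=1}}\prod_{i=0}^nS_i(a/q;d),
\qquad
\mathfrak J(Q)=\int_{-Q}^Q\prod_{i=0}^nI_i(t)\rd t.
$$
The sum over $d$ converges absolutely, since $\sum_dd^{-(n+1)/2}<\infty$.

\begin{thm}\label{t:M}
Let $\rho=\sigma(1-1/\theta)$. Uniformly in the range \eqref{eq:range}, we have
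$$
B^{-\Gamma}N_{\bc}(B)=\mathfrak S(Q)\mathfrak J(Q)+O(B^\ve Q^{-\rho}).
$$
\end{thm}

\begin{proof}
Since $Q^2B^{-\sigma}\leq1$, Lemma \ref{l:major} shows that on $\mathfrak M$ we
have
$$
B^{-\Gamma-1}\prod_{i=0}^nF_i(\alpha;d)
=\prod_{i=0}^nS_i(a/q;d)I_i(t)+O(d^{-(n+1)/2}Q^2B^{-\sigma}).
$$
Integrate, with $\mathrm d\alpha=\mathrm dt/B$, and sum over $d$. The major
arcs are seen to contribute
$$
B^\Gamma\left(\mathfrak S(Q)\mathfrak J(Q)+O(Q^5B^{-\sigma})\right)
$$
to \eqref{eq:start}, and $Q^5B^{-\sigma}\leq Q^{-1}\leq Q^{-\rho}$ by
\eqref{eq:range}.

For the minor arcs put $\lambda=1/\theta<1$ and $\ell_i=m_i(m_i+1)$, so that
$\sum_i\lambda/\ell_i=1$. Write $|F_i|=|F_i|^{1-\lambda}|F_i|^\lambda$.
H\"older's inequality with exponents $\ell_i/\lambda$, followed by Lemmas
\ref{l:sup} and \ref{l:mean}, gives
$$
\int_{\mathfrak m}\prod_{i=0}^n|F_i|\rd\alpha
\leq\prod_{i=0}^n\Big(\sup_{\mathfrak m}|F_i|\Big)^{1-\lambda}
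\|F_i\|_{\ell_i}^\lambda
\ll d^{-(n+1)/2}B^{\Gamma+\ve}Q^{-\rho}.
$$
Here we used $(n+1)\sigma(1-\lambda)\geq\rho$ and
$$
\sum_{i=0}^n\left(\frac{1-\lambda}{m_i}+\frac\lambda{m_i+1}\right)
=\sum_{i=0}^n\frac1{m_i}-\lambda\theta=\Gamma.
$$
Summing over $d$ finishes the proof.
\end{proof}

\section{Comparing two heights: proof of Theorem \ref{t:1}}\label{s:limit}

The main term in Theorem \ref{t:M} does not involve $B$. The next lemma shows
that we need to know nothing else about it.

\begin{lem}\label{l:cauchy}
Let $R$ and $C$ be functions such that, for every $\ve>0$,
$$
R(B)=C(Q)+O(B^\ve Q^{-\rho})
$$
uniformly in the range \eqref{eq:range}. Then $C(Q)$ has a finite limit $L$ as
$Q\to\infty$, and $R(B)=L+O(B^{-\eta})$ for $B\geq4$, where
$\eta=\rho\sigma/7$.
\end{lem}

\begin{proof}
If $4\leq B\leq B'\leq2B$, then $Q=B^{\sigma/6}$ is admissible for both $B$ and
$B'$. Subtracting the two estimates, with $\ve=\rho\sigma/42$, gives
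$R(B')-R(B)\ll B^{-\eta}$. For arbitrary $B'\geq B$ we pass through the heights
$B,2B,4B,\dots$ and obtain
$$
R(B')-R(B)\ll\sum_{k\geq0}(2^kB)^{-\eta}\ll B^{-\eta}.
$$
By Cauchy's criterion $R$ has a limit $L$, and letting $B'\to\infty$ gives
$R(B)=L+O(B^{-\eta})$. Finally, $C(B^{\sigma/6})=R(B)+O(B^{-\eta})$ also tends
to $L$.
\end{proof}

Theorem \ref{t:M} and Lemma \ref{l:cauchy} yield
\begin{equation}\label{eq:positive}
N_{\bc}(B)=L_{\bc}B^\Gamma+O(B^{\Gamma-\eta}),\qquad
L_{\bc}=\lim_{Q\to\infty}\mathfrak S(Q)\mathfrak J(Q),
\end{equation}
for every fixed $\bc\in\ZZ_{\neq0}^{n+1}$, the range $1\leq B<4$ being trivial.
Since $N_{\bc}(B)\geq0$, we have $L_{\bc}\geq0$.

Now take $c_n=-1$. Every solution then has
$\gcd(x_0,\dots,x_{n-1})=\gcd(x_0,\dots,x_n)$. Sorting the solutions by the
signs of their coordinates, we find that
$$
N(\PP^{n-1},\Delta;B)=\frac12\sum_{\beps\in\{\pm1\}^{n+1}}N_{\beps\bc}(B).
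$$
Theorem \ref{t:1} follows from \eqref{eq:positive}, with
$\kappa=\frac12\sum_{\beps}L_{\beps\bc}$. \qed

\section{Local densities: proof of Theorem \ref{t:2}}\label{s:constant}

We must evaluate $L_{\bc}$, and we begin with absolute convergence. Define
$F_i^*$, $S_i^*$, $\mathfrak S^*(Q)$ and $\mathfrak J^*(Q)$ by replacing $f_w$,
$G_w$, $I$ and $\mu$ with their absolute values, in \eqref{eq:split} and in the
definitions that follow it. The bounds \eqref{eq:f2} and \eqref{eq:f3} are
unaffected by this replacement, and \eqref{eq:f1} survives because
$\big||z|-|z'|\big|\leq|z-z'|$. Lemmas \ref{l:major}--\ref{l:mean} were deduced
from these three bounds by the triangle inequality, so they hold for $F_i^*$,
with $S_i^*|I_i|$ as the main term in Lemma \ref{l:major}. The proof of Theorem
\ref{t:M} therefore gives
$$
B^{-\Gamma}\sum_d|\mu(d)|\int_0^1\prod_{i=0}^nF_i^*(\alpha;d)\rd\alpha
=\mathfrak S^*(Q)\mathfrak J^*(Q)+O(B^\ve Q^{-\rho}).
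$$
By Lemma \ref{l:cauchy}, the product $\mathfrak S^*(Q)\mathfrak J^*(Q)$ has a
finite limit. Both factors are positive and non-decreasing, so both are
bounded. Hence $L_{\bc}=\mathfrak S(\infty)\mathfrak J_{\bc}$, where the
integral $\mathfrak J_{\bc}$ converges absolutely, and so does
$\mathfrak S(\infty)$ as a multiple series over $d,q,a,w_0,\dots,w_n$.

We may now rearrange this series. Consider a single index, and put
$g=d/\gcd(d,w)$. The map $w\mapsto wg^m$ is a bijection from $W(1)$ to $W(d)$.
Moreover $g\mid u$ if and only if $d\mid wu$, whence
$$
\frac{G_{wg^m}(a/q)}{(wg^m)^{1/m}}
=\frac{1}{w^{1/m}}\cdot\frac1{dq}
\sum_{\substack{u\bmod dq\\d\mid wu}}e\left(\frac{acwu^m}q\right).
$$
Write $\Phi(\bu)=\sum_ic_iw_iu_i^{m_i}$. Since $\mathcal W=\prod_iW_i(1)$, it
follows that
$$
\mathfrak S(\infty)=\sum_{\bw\in\mathcal W}\ \prod_{i=0}^nw_i^{-1/m_i}
\sum_{d,q}A_{\bw}(d,q),
$$
where
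$$
A_{\bw}(d,q)=\frac{\mu(d)}{(dq)^{n+1}}
\sum_{\substack{\bu\bmod dq\\d\mid w_iu_i\text{ for all }i}}\
\sum_{\substack{1\leq a\leq q\\\gcd(a,q)=1}}e\left(\frac{a\Phi(\bu)}q\right).
$$
By the Chinese remainder theorem,
$A_{\bw}(dd',qq')=A_{\bw}(d,q)A_{\bw}(d',q')$ whenever $\gcd(dq,d'q')=1$. Thus
the sum over $d$ and $q$ is an absolutely convergent Euler product, whose
factor at $p$ is
$$
\lim_{T\to\infty}\sum_{k=0}^T\left(A_{\bw}(1,p^k)+A_{\bw}(p,p^k)\right).
$$
For $T\geq1$, each term here can be written as an average over
$\bu\bmod p^T$. The terms with $d=p$ remove exactly those $\bu$ for which
$p\mid w_iu_i$ for all $i$. The sums over $k$ and $a$ combine to give
$\sum_{b\bmod p^T}e(b\Phi(\bu)/p^T)$, which equals $p^T$ if
$p^T\mid\Phi(\bu)$ and vanishes otherwise. The Euler factor is therefore
$\delta_p(\bc,\bw)$. Substituting into
$\kappa=\frac12\sum_{\beps}L_{\beps\bc}$ proves Theorem \ref{t:2}. \qed

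\end{document}
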